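\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}

\newcommand\la{\lambda}
\newcommand\bla{\boldsymbol\lambda}
\newcommand\GU{\mathrm{GU}}
\newcommand\GL{\mathrm{GL}}
\newcommand\sym{\mathfrak S}
\newcommand\bbf{\mathbb F}
\newcommand\dom{\trianglerighteq}
\newcommand\doms{\vartriangleright}
\newcommand\res{\operatorname{res}}
\newcommand\tp{\operatorname{top}}
\newcommand\ow{\operatorname{ow}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title[Irreducible reductions for unitary groups]{The characters of $\GU_n(q)$ which remain irreducible modulo a prime dividing $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

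\begin{abstract}
The ordinary characters which remain irreducible modulo a non-defining prime $\ell$ are known for the finite general linear groups, but not for the finite unitary groups. We classify them for $\GU_n(q)$ when $q\equiv-1\pmod\ell$ and $\ell>n$. In particular, every cuspidal irreducible character remains irreducible modulo such a prime.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime power $q$ and an odd prime $\ell$ not dividing $q$, and let $G_n=\GU_n(q)$ be the general unitary group. If $\chi$ is an ordinary character of $G_n$, then its restriction $\bar\chi$ to the $\ell$-regular elements is a sum of irreducible Brauer characters. Finding these sums is an open problem, and a natural first question is which $\chi$ \emph{remain irreducible}, in the sense that $\bar\chi$ has just one summand.

For the general and special linear groups this question has been answered \cite{JM,KT1,KT2}. A basic ingredient there is that every cuspidal character of $\GL_n(q)$ remains irreducible \cite{J}. For $G_n$ much less is known. The cuspidal \emph{unipotent} characters remain irreducible \cite{GHM1}, and the same now holds for all finite reductive groups under mild hypotheses \cite{DM2}. When $-q$ has even order modulo $\ell$, the decomposition numbers are expressed in terms of $q$-Schur algebras \cite{GH}. Nothing of this kind is available when $\ell\mid q+1$, where all the unipotent characters lie in one block and even the case $n=3$ was not finished until 2002 \cite{OW}. The closest work to ours is that of Dudas and Malle \cite{DM1}. They prove irreducibility for certain non-unipotent cuspidal characters, and use Deligne--Lusztig varieties to compute almost all the unipotent decomposition numbers for $n\leq10$ and $\ell>n$. In this paper we answer the question for all $n$ and all irreducible characters, when $\ell\mid q+1$ and $\ell>n$.

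Our test for reducibility loosely follows the approach taken by Fayers and Lyle \cite{FL} to Specht modules for the Hecke algebra at $q=-1$. They use a distinguished composition factor, restrict modules as far as possible, and prove reducibility by showing that an extreme term computed in two ways gives two different answers. In our setting the two computations use the least dominant constituent of $\bar\chi$ and its deepest Harish-Chandra restriction. This accounts for all the reducible cases when $\ell>n$. We then use Deligne--Lusztig theory to prove irreducibility: the labels of cuspidal constituents are bounded from both sides, and in the remaining cases the two bounds meet.

The paper is arranged as follows. Section~\ref{S:main} introduces notation and states our results, Theorems~\ref{T:cusp} and~\ref{T:main}. In Section~\ref{S:proof} we prove them, assuming the bound on cuspidal constituents given in Proposition~\ref{P:key}. Section~\ref{S:DL} contains the necessary Deligne--Lusztig theory and the proof of that proposition.

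\section{The main theorems}\label{S:main}

From now on $\ell$ divides $q+1$, except in \S\ref{SS:other}.

We write $\la'$ for the conjugate of a partition $\la$, and $\dom$ for the dominance order. The sum $\la+\mu$ is taken part by part, and $\la\sqcup\mu$ is the partition whose parts are those of $\la$ together with those of $\mu$. For $k\geq0$, let
\[
c_k(\la)=\la'_1+\dots+\la'_k
\]
be the number of nodes in the first $k$ columns of $\la$. Then $c_k(\la\sqcup\mu)=c_k(\la)+c_k(\mu)$. If $|\mu|=|\nu|$, then $\mu\dom\nu$ if and only if $c_k(\mu)\leq c_k(\nu)$ for all $k$. The $2$-cores are the \emph{staircases} $\Delta_t=(t,t-1,\dots,1)$, where $\Delta_t=\varnothing$ for $t\leq0$. A partition is \emph{$2$-restricted} if its non-empty columns have distinct lengths.

By an \emph{orbit} we mean an orbit of the map $z\mapsto z^{-q}$ on $\overline{\bbf}_q^\times$. The irreducible characters of $G_n$ are labelled by the functions $O\mapsto\la(O)$ from orbits to partitions with $\sum_O|O||\la(O)|=n$ \cite{LS}. The unipotent characters $\rho_\la$ correspond to the functions supported on $\{1\}$, and $\rho_{(n)}$ is the trivial character. A character is cuspidal if and only if $\la(O)$ is empty when $|O|$ is even and is a staircase when $|O|$ is odd.

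The $\ell'$-parts of the elements of an orbit $O$ form an orbit $O_{\ell'}$. Since $-q\equiv1\pmod\ell$, the ratio $r(O)=|O|/|O_{\ell'}|$ is a power of $\ell$.

\subsection{Cuspidal characters}

Our first theorem needs no lower bound on $\ell$. We write $(q+1)_\ell$ for the largest power of $\ell$ dividing $q+1$.

\begin{thm}\label{T:cusp}
Suppose $\ell\mid q+1$, and let $\chi$ be a cuspidal irreducible character of $G_n$. If $r(O)=1$ whenever $\la(O)\neq\varnothing$, then $\chi$ remains irreducible modulo $\ell$. If $(q+1)_\ell\geq n$, then the converse holds.

In particular, if $\ell>n$ then every cuspidal irreducible character of $G_n$ remains irreducible.
\end{thm}

\subsection{Arbitrary characters}

To state the classification we need two more terms.

\begin{defn}
Suppose $\chi$ is an irreducible character of $G_n$ and $P$ is an orbit of $\ell'$-elements. The \emph{packet} of $\chi$ at $P$ is the list of the non-empty partitions $\la(O)$, as $O$ ranges over the orbits with $O_{\ell'}=P$.

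Say that a list of partitions is \emph{admissible} if one of the following holds.
\begin{itemize}
\item Every entry is a staircase.
\item One entry is $\Delta_t+2\alpha$ with $t\geq0$ and $\alpha\neq\varnothing$, the other entries are staircases, and
\[
\alpha'_1+s\leq t+1,
\]
where $s$ is the largest part occurring in the other entries ($s=0$ if there is none).
\end{itemize}
\end{defn}

\begin{thm}\label{T:main}
Suppose $\ell\mid q+1$ and $\ell>n$. An irreducible character $\chi$ of $G_n$ remains irreducible modulo $\ell$ if and only if the following hold for every orbit $P$ of $\ell'$-elements.
\begin{itemize}
\item If $|P|$ is even, then the packet of $\chi$ at $P$ has at most one entry.
\item If $|P|$ is odd, then the packet of $\chi$ at $P$ is admissible.
\end{itemize}
\end{thm}

A list with one entry $\la$ is admissible exactly when the differences between consecutive non-zero parts of $\la$ are all odd. These are the \emph{alternating} partitions of \cite{FL}.

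\begin{eg}
Take $n=6$ and $\ell>6$. A character in the principal block has just one non-empty packet, at $\{1\}$. The character remains irreducible precisely when this packet is one of the following eight lists, in some order.
\[
\begin{array}{llll}
(3,2,1);&(2,1),(2,1);&(2,1),(1),(1),(1);&(1),(1),(1),(1),(1),(1);\\
(6);&(5),(1);&(4,1),(1);&(3),(1),(1),(1).
\end{array}
\]
The lists in the first row give the cuspidal characters.
\end{eg}

\subsection{Other primes}\label{SS:other}

Theorem~\ref{T:cusp} depends on the assumption $\ell\mid q+1$. If $\ell>3$ divides $q^2-q+1$, then the exceptional characters in the principal block of $G_3$ are cuspidal and their reductions have two constituents \cite{G1}. We do not treat primes which do not divide $q+1$. When $\ell\leq n$, Theorem~\ref{T:cusp} is our only result, and we do not obtain a full classification.

\section{The proofs of Theorems \ref{T:cusp} and \ref{T:main}}\label{S:proof}

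\subsection{Techniques}

\subsubsection{Reduction to one packet}\label{SS:red}

Let $\chi$ be an irreducible character of $G_n$. The centraliser $L$ of the $\ell'$-part of its semisimple label has one factor for each non-empty packet. The factor at $P$ is a group $\GU_m(q^{|P|})$ if $|P|$ is odd, and a group $\GL_m(q^{|P|})$ if $|P|$ is even. Bonnaf\'e and Rouquier \cite{BR} show that Lusztig induction gives a Morita equivalence between the unipotent blocks of $L$ and a sum of blocks of $G_n$ containing $\chi$. Under this equivalence $\chi$ corresponds to a product of characters $\chi_P$. The character $\chi_P$ is labelled by the partitions $\la(O)$ in the packet at $P$, attached to orbits of $\ell$-elements of sizes $r(O)$. So $\chi$ remains irreducible if and only if every $\chi_P$ does.

Factors with $|P|$ even do not occur when $\chi$ is cuspidal. For such a factor $\ell$ divides $q^{|P|}-1$. If also $\ell>n$, then the unipotent characters of $\GL_m(q^{|P|})$ reduce to distinct irreducible Brauer characters \cite{DJ}, and $\bar\chi_P$ is the Littlewood--Richardson product of the entries of the packet. This is irreducible exactly when there is only one entry.

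If $|P|$ is odd, then $\ell$ divides $q^{|P|}+1$ and the factor at $P$ inherits the hypotheses of our theorems. \emph{So we may assume that $\chi$ is labelled by orbits of $\ell$-elements.}

\subsubsection{Symmetric functions and dominance}

Let $\Lambda=\bigoplus_n\Lambda_n$ be the ring of symmetric functions over $\mathbb Q$. We use the Schur functions $s_\la$, the power sums $p_\gamma$ and the usual inner product \cite{M}. The plethysm $p_r[f]$ is obtained from $f$ by replacing each $p_i$ with $p_{ri}$. We set $x_t=s_{\Delta_t}$. We shall often use the fact that $s_\la s_\mu$ equals $s_{\la\sqcup\mu}$ plus Schur functions with more dominant labels.

For a partition $\gamma$ of $n$, let $T_\gamma$ be the maximal torus of $G_n$ of type $\gamma$, which is a product of cyclic groups of orders $|(-q)^{\gamma_i}-1|$. Identify the Deligne--Lusztig character $R_{T_\gamma}(1)$ with $p_\gamma$. This identifies the span of the unipotent characters isometrically with $\Lambda_n$, and $\rho_\la=\pm s_\la$ \cite{LS}. The unipotent characters all lie in the principal block \cite{FS}.

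\begin{propn}[\cite{G2}, {\cite[\S6]{GHM1}}]\label{P:tri}
The irreducible Brauer characters in the principal block of $G_n$ can be labelled $\varphi_\la$, for $\la$ a partition of $n$, in such a way that
\[
\bar\rho_\la=\varphi_\la+\sum_{\mu\doms\la}d_{\la\mu}\varphi_\mu.
\]
\end{propn}

So each Brauer character in the principal block is the restriction of a unique element of $\Lambda_n$, with which we identify it. Then $\varphi_\la$ is $\pm s_\la$ plus a combination of the $s_\mu$ with $\mu\doms\la$.

Suppose $\chi$ is labelled by partitions $\la^1,\dots,\la^z$, attached to distinct orbits of $\ell$-elements of sizes $r_1,\dots,r_z$. Up to sign, $\chi$ is Lusztig induced from $\prod_j\GU_{|\la^j|}(q^{r_j})$, from the product of the $\rho_{\la^j}$ twisted by a linear character of $\ell$-power order. Lusztig induction is transitive and commutes with restriction to $\ell$-regular elements, so
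\begin{equation}\label{E:prod}
\bar\chi=\pm\prod_jp_{r_j}[s_{\la^j}].
\end{equation}
When every $r_j$ equals $1$, as it must if $\ell>n$, we write $\chi=\chi_{\bla}$ with $\bla=(\la^1,\dots,\la^z)$. There are $(q+1)_\ell$ orbits of $\ell$-elements of size $1$, so such a character exists whenever $z\leq(q+1)_\ell$. We attach two partitions to $\bla$:
\[
\nu(\bla)=\la^1\sqcup\dots\sqcup\la^z,\qquad
\tau(\bla)=\text{the union of the $2$-cores of }\la^1,\dots,\la^z.
\]
Proposition~\ref{P:tri} and \eqref{E:prod} give a distinguished constituent, which plays the part taken by regularisation in \cite{FL}.

\begin{lemma}\label{L:reg}
$\varphi_{\nu(\bla)}$ occurs exactly once in $\bar\chi_{\bla}$, and every other constituent $\varphi_\mu$ satisfies $\mu\doms\nu(\bla)$.
\end{lemma}

\subsubsection{Harish-Chandra restriction}

Let $\res_m$ denote Harish-Chandra restriction from $G_n$ to $L_m=G_{n-2m}\times\GL_m(q^2)$. It takes Brauer characters to Brauer characters. We identify the unipotent character of $\GL_m(q^2)$ labelled by $\beta$ with $s_\beta$. By adjunction and the transitivity of Lusztig induction,
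\begin{equation}\label{E:adj}
\langle\res_mf,\,g\otimes h\rangle=\langle f,\,g\cdot p_2[h]\rangle\qquad(f\in\Lambda_n,\ g\in\Lambda_{n-2m},\ h\in\Lambda_m).
\end{equation}
Hence $\res=\sum_m\res_m$ is the ring homomorphism $\Lambda\to\Lambda\otimes\Lambda$ given by
\[
p_{2i-1}\longmapsto p_{2i-1}\otimes1,\qquad p_{2i}\longmapsto p_{2i}\otimes1+2\otimes p_i.
\]
In particular, a Brauer character is cuspidal if and only if it lies in the subring
\[
\Gamma=\mathbb Q[p_1,p_3,p_5,\dots].
\]
For $f\neq0$, define the \emph{depth} of $f$ to be the largest $m$ with $\res_mf\neq0$, and set $\tp f=\res_mf$ for this $m$. Then $\tp(fg)=\tp f\cdot\tp g$.

Write $(\la^{(0)},\la^{(1)})$ for the $2$-quotient of $\la$. Littlewood's formula for multiplication by $p_2[h]$ \cite[I.5]{M} shows that
\begin{equation}\label{E:res}
\res s_\la=\sum_\eta\pm\,s_\eta\otimes s_{\la^{(0)}/\eta^{(0)}}\,s_{\la^{(1)}/\eta^{(1)}},
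\end{equation}
summing over the partitions $\eta$ obtained from $\la$ by removing rim $2$-hooks. So if $\la$ has $2$-core $\Delta_t$, then
\begin{equation}\label{E:top}
\tp s_\la=\pm\,x_t\otimes s_{\la^{(0)}}s_{\la^{(1)}}.
\end{equation}

Every partition $\mu$ can be written uniquely as $\mu^\circ+2\beta(\mu)$ with $\mu^\circ$ a $2$-restricted partition and $\beta(\mu)$ a partition. The next result amounts to the description of the modular Harish-Chandra series of $G_n$ by Geck, Hiss and Malle \cite[\S4]{GHM2}. We include a proof of the precise form that we need.

\begin{propn}\label{P:top}
Suppose $\ell>n$ and $\mu$ is a partition of $n$. Then
\[
\tp\varphi_\mu=\varphi_{\mu^\circ}\otimes s_{\beta(\mu)}.
\]
In particular, $\varphi_\mu$ is cuspidal if and only if $\mu$ is $2$-restricted.
\end{propn}

\begin{proof}
We work over an algebraically closed field $\bbf$ of characteristic $\ell$. For $m<\ell$, the $s_\beta$ with $|\beta|=m$ are the irreducible unipotent Brauer characters of $\GL_m(q^2)$. They are the constituents of the permutation module $V_m$ on a Borel subgroup, which is semisimple with endomorphism algebra $\bbf\sym_m$ \cite{DJ}.

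Given a cuspidal simple module $X$ in the principal block of $G_{n-2m}$, let $Y$ be the module for $G_n$ obtained by Harish-Chandra induction from $X\otimes V_m$. We use the following facts from modular Harish-Chandra theory (\cite{GHM2}; see also \cite[\S3]{GHJ}).
\begin{itemize}
\item Each simple module $D$ in the principal block of $G_n$ is a quotient of $Y$ for a unique pair $(m,X)$, and is then also a submodule of $Y$.
\item The functor $\Hom(Y,-)$ gives a bijection from the simple quotients of $Y$ to the simple modules for $H=\End(Y)$.
\item $H$ is an Iwahori--Hecke algebra of type $B_m$, in which $\End(V_m)=\bbf\sym_m$ is the parabolic subalgebra of type $A$. The remaining generator satisfies $(T_0+1)(T_0-Q)=0$, where $Q$ depends only on $X$.
\end{itemize}

We claim that $Q=-1$; to see this we may take $m=1$. If $Q\neq-1$, then $H\cong\bbf\times\bbf$, so the image of every endomorphism of $Y$ is a direct summand. Hence $Y$ has a simple direct summand. Since $\ell>n$, the Sylow $\ell$-subgroups of $G_n$ are abelian of order $(q+1)_\ell^n$, and by Kn\"orr's theorem \cite{K} they are the vertices of this simple module. But $Y$ is induced from a parabolic subgroup whose Sylow $\ell$-subgroups have order $(q+1)_\ell^{n-1}$. This contradiction proves the claim.

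So $H\cong\bigl(\bbf[T_0]/(T_0+1)^2\bigr)\wr\sym_m$, and restriction gives a bijection from the simple $H$-modules to the simple $\bbf\sym_m$-modules. Since $X$ is cuspidal, the Mackey formula shows that $Y$ has depth $m$ and that $\res_mY$ is a direct sum of copies of $X\otimes V_m$. So if $D$ is a simple quotient of $Y$, then $\res_mD$ is semisimple, and is determined by the simple $\bbf\sym_m$-module $\Hom(X\otimes V_m,\res_mD)=\Hom(Y,D)$. We conclude that $\tp$ is a bijection from the $\varphi_\mu$ of depth $m$ to the products $\varphi_\eta\otimes s_\beta$ with $\varphi_\eta$ cuspidal and $|\beta|=m$.

It remains to match the labels. By this bijection and induction on $n$, the number of cuspidal $\varphi_\eta$ of each size equals the number of $2$-restricted partitions of that size. Hence the number of $\varphi_\mu$ of depth $m$ equals the number of $\mu$ with $|\beta(\mu)|=m$.

Now $s_{\mu^\circ}\,p_2[s_{\beta(\mu)}]$ equals $s_\mu$ plus Schur functions with less dominant labels. So \eqref{E:adj} and Proposition~\ref{P:tri} show that $s_{\mu^\circ}\otimes s_{\beta(\mu)}$ occurs in $\res\varphi_\mu$. Thus $\varphi_\mu$ has depth at least $|\beta(\mu)|$, and the count above forces equality for every $\mu$. It follows that $\tp\varphi_\mu=\varphi_\eta\otimes s_{\beta(\mu)}$, where $\eta$ is $2$-restricted and $\mu^\circ\dom\eta$. For fixed $\beta(\mu)$, the map $\mu^\circ\mapsto\eta$ is a permutation of a finite partially ordered set which never increases an element. So it is the identity.
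\end{proof}

\subsubsection{Cuspidal constituents}

Lemma~\ref{L:reg} gives an upper bound for $c_k(\mu)$ when $\varphi_\mu$ is a constituent of $\bar\chi_{\bla}$. The following lower bound holds for every odd prime $\ell$ dividing $q+1$. We defer its proof to Section~\ref{S:DL}.

\begin{propn}\label{P:key}
Suppose $\varphi_\mu$ is a cuspidal constituent of $\bar\chi_{\bla}$. Then $c_k(\mu)\geq c_k(\tau(\bla))$ for every $k\geq0$.
\end{propn}

\subsection{Analysis of packets}

We deal with the cuspidal characters first.

\begin{proof}[Proof of Theorem~\ref{T:cusp}]
By \S\ref{SS:red} we may assume $\bar\chi=\pm\prod_jp_{r_j}[x_{t_j}]$, with every $t_j\geq1$.

Suppose every $r_j$ equals $1$, so that $\chi=\chi_{\bla}$ with $\tau(\bla)=\nu(\bla)$. Every constituent $\varphi_\mu$ of $\bar\chi$ is cuspidal. So Lemma~\ref{L:reg} and Proposition~\ref{P:key} give $c_k(\mu)=c_k(\nu(\bla))$ for all $k$, which means that $\mu=\nu(\bla)$. This constituent occurs once, so $\bar\chi$ is irreducible.

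Now suppose $(q+1)_\ell\geq n$ and some $r_j>1$. Let $\bla$ be the list obtained by taking $r_j$ copies of $\Delta_{t_j}$ for each $j$. It has at most $n$ entries, so $\chi_{\bla}$ exists, and we have just shown that $\bar\chi_{\bla}=\varphi_{\nu(\bla)}$. The plethysm $p_r[s_\la]$ equals $\pm s_{\la\sqcup\dots\sqcup\la}$ (with $r$ copies of $\la$) plus Schur functions with more dominant labels. Hence $\varphi_{\nu(\bla)}$ is a constituent of $\bar\chi$. But $p_1^n$ occurs in $\bar\chi_{\bla}$ and not in $\bar\chi$, so $\bar\chi$ is reducible.
\end{proof}

For the rest of this section we assume $\ell>n$. The next lemma is the combinatorial content of our test for reducibility.

\begin{lemma}\label{L:comb}
Suppose $\la$ has $2$-core $\Delta_t$, and that its $2$-quotient has one empty component and one component $\alpha\neq\varnothing$. Let $\sigma$ be a union of staircases, and suppose that
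\[
\la\sqcup\sigma=(\Delta_t\sqcup\sigma)+2\alpha.
\]
Then $\la=\Delta_t+2\alpha$ and $\alpha'_1+\sigma_1\leq t+1$.
\end{lemma}

\begin{proof}
Set $\tau=\Delta_t\sqcup\sigma$, $r=\alpha'_1$ and $h=\tau_r$. The first $r$ parts of $\tau+2\alpha$ are at least $h+2$ and the others are at most $h$. So $h+1$ is not a part of $\tau+2\alpha$, and hence is not a part of $\sigma$. Since $\sigma$ is a union of staircases, $\sigma_1\leq h$.

Suppose $h>0$, and let $a$ be the multiplicity of $h$ in $\sigma$. The multiplicity of $h$ in $\tau+2\alpha$ is at least $a$, and is less than its multiplicity in $\tau$, which is at most $a+1$. So $h$ is a part of $\Delta_t$, and exactly one of $\tau_1,\dots,\tau_r$ equals $h$. The parts of $\tau$ exceeding $h$ are $t,t-1,\dots,h+1$, so $r=t+1-h$. This gives the required inequality. It also shows that $\tau+2\alpha=(\Delta_t+2\alpha)\sqcup\sigma$, so that $\la=\Delta_t+2\alpha$.

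Now suppose $h=0$. Then $\sigma=\varnothing$ and $\la=\Delta_t+2\alpha$. In an abacus display for $\Delta_t$ with two runners, the beads corresponding to rows $t+1$ and $t+2$ lie on different runners. If $r>t+1$, then both these beads move when we add $2\alpha$, so both components of the $2$-quotient of $\la$ are non-empty. Hence $r\leq t+1$.
\end{proof}

\begin{propn}\label{P:nec}
If $\bar\chi_{\bla}$ is irreducible, then $\bla$ is admissible.
\end{propn}

\begin{proof}
Write $\nu=\nu(\bla)$, and let $\Delta_{t_j}$ be the $2$-core of $\la^j$. By Lemma~\ref{L:reg}, $\bar\chi_{\bla}=\varphi_\nu$. We compute $\tp\bar\chi_{\bla}$ in two ways, using Proposition~\ref{P:top} and using \eqref{E:top}, and obtain
\[
\varphi_{\nu^\circ}\otimes s_{\beta(\nu)}=\pm\prod_jx_{t_j}\otimes\prod_js_{(\la^j)^{(0)}}\,s_{(\la^j)^{(1)}}.
\]
Comparing least dominant terms in the first tensor factor gives $\nu^\circ=\tau(\bla)$. A product of two or more non-constant Schur functions involves at least two different Schur functions. So among all the components of all the $2$-quotients, at most one is non-empty.

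If they are all empty, then every $\la^j$ is a staircase. Otherwise the non-empty component equals $\beta(\nu)$, and we may assume it belongs to $\la^1$. Since $\nu=\tau(\bla)+2\beta(\nu)$, the result follows from Lemma~\ref{L:comb} with $\la=\la^1$ and $\sigma=\la^2\sqcup\dots\sqcup\la^z$.
\end{proof}

For the converse we need to exclude cuspidal constituents.

\begin{lemma}\label{L:nocusp}
Suppose $\bla$ is admissible and has an entry which is not a staircase. Then $\bar\chi_{\bla}$ has no cuspidal constituent.
\end{lemma}

\begin{proof}
Let this entry be $\Delta_t+2\alpha$, and set $r=\alpha'_1\geq1$ and $k=t+1-r\geq0$. Write $\nu=\nu(\bla)$ and $\tau=\tau(\bla)$. The other entries of $\bla$ have all their parts at most $k$. So the parts of $\nu$ which exceed $k$ are exactly the numbers $t+1-i+2\alpha_i$ for $1\leq i\leq r$, and the corresponding parts of $\tau$ are at least $k$. Therefore
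\[
c_k(\nu)=c_k(\tau),\qquad\nu'_{k+1}=r,\qquad n-c_k(\nu)=\sum_{i=1}^r(r-i+2\alpha_i)>\binom{r+1}2.
\]

Suppose $\varphi_\mu$ is a cuspidal constituent. Lemma~\ref{L:reg} and Proposition~\ref{P:key} give $c_k(\mu)=c_k(\nu)$. Since also $c_{k+1}(\mu)\leq c_{k+1}(\nu)$, we have $\mu'_{k+1}\leq r$. By Proposition~\ref{P:top}, $\mu$ is $2$-restricted, so
\[
n-c_k(\mu)\leq r+(r-1)+\dots+1=\binom{r+1}2,
\]
a contradiction.
\end{proof}

\begin{propn}\label{P:suff}
If $\bla$ is admissible, then $\bar\chi_{\bla}$ is irreducible.
\end{propn}

\begin{proof}
By Theorem~\ref{T:cusp} we may assume that $\la^1=\Delta_t+2\alpha$ with $\alpha\neq\varnothing$. For $\xi\subseteq\alpha$, let $\bla[\xi]$ be the list obtained by replacing $\la^1$ with $\Delta_t+2\xi$. This list is again admissible. The beads corresponding to the first $t+1$ rows of $\Delta_t$ are the last $t+1$ beads on one runner, so $\Delta_t+2\xi$ has $2$-core $\Delta_t$, and its $2$-quotient consists of $\xi$ and $\varnothing$. Hence \eqref{E:res} gives
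\begin{equation}\label{E:branch}
\res\bar\chi_{\bla}=\sum_{\xi\subseteq\alpha}\pm\,\bar\chi_{\bla[\xi]}\otimes s_{\alpha/\xi}.
\end{equation}

Let $\varphi_\mu$ be a constituent of $\bar\chi_{\bla}$, of depth $m$. Then $\varphi_{\mu^\circ}\otimes s_{\beta(\mu)}$ is a constituent of $\res_m\bar\chi_{\bla}$. So the cuspidal Brauer character $\varphi_{\mu^\circ}$ is a constituent of $\bar\chi_{\bla[\xi]}$ for some $\xi$ with $|\xi|=|\alpha|-m$. Lemma~\ref{L:nocusp} forces $\xi=\varnothing$, so $m=|\alpha|$.

Thus $\res_{|\alpha|}$ is non-zero on every constituent of $\bar\chi_{\bla}$. But \eqref{E:branch} shows that $\res_{|\alpha|}\bar\chi_{\bla}=\bar\chi_{\bla[\varnothing]}\otimes s_\alpha$, which is irreducible by Theorem~\ref{T:cusp}. So $\bar\chi_{\bla}$ is irreducible.
\end{proof}

Theorem~\ref{T:main} now follows from \S\ref{SS:red} and Propositions~\ref{P:nec} and~\ref{P:suff}.

\section{Deligne--Lusztig characters and cuspidal constituents}\label{S:DL}

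In this section we prove Proposition~\ref{P:key}, making no assumption on the size of $\ell$. The case $k=0$ is trivial, so we fix $k\geq1$.

\subsection{Two degrees for symmetric functions}

\begin{defn}
The \emph{odd weight} of a partition $\gamma$ is
\[
\ow_k(\gamma)=\sum_{\gamma_i\text{ odd}}\min\{\gamma_i,2k\}.
\]
For a non-zero homogeneous symmetric function $f$, set
\[
\ow_k(f)=\min\{\ow_k(\gamma)\mid p_\gamma\text{ occurs in }f\},\qquad
c_k(f)=\max\{c_k(\mu)\mid s_\mu\text{ occurs in }f\}.
\]
\end{defn}

\begin{lemma}\label{L:core}
If $\la$ has $2$-core $\Delta_t$, then $\ow_k(s_\la)\geq c_k(\Delta_t)$.
\end{lemma}

\begin{proof}
Suppose $p_\gamma$ occurs in $s_\la$, and that $\gamma$ has $j$ odd parts greater than $2k$. By the Murnaghan--Nakayama rule, we can remove from $\la$ rim hooks whose lengths are the parts of $\gamma$, in any order that we choose. Remove the even parts first. The resulting partition still has $2$-core $\Delta_t$, so contains $\Delta_t$. Next remove the $j$ large odd parts. A rim hook of a partition contains no node $(a,b)$ for which $(a+1,b+1)$ belongs to the partition, so removing a rim hook from a partition containing $\Delta_i$ leaves a partition containing $\Delta_{i-2}$. Hence the remaining parts of $\gamma$ have sum at least $|\Delta_{t-2j}|$, and
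\[
\ow_k(\gamma)\geq2kj+|\Delta_{t-2j}|\geq c_k(\Delta_t).
\]
The last inequality holds because each of the first $2j$ rows of $\Delta_t$ contributes at most $k$ to $c_k(\Delta_t)$, and the other rows form $\Delta_{t-2j}$.
\end{proof}

The hook lengths of $\Delta_t$ are odd and at most $2t-1$. For $t\geq1$ there is a unique rim hook of length $2t-1$, and removing it leaves $\Delta_{t-2}$. So the Murnaghan--Nakayama rule gives
\begin{equation}\label{E:AM}
x_t=\pm\frac{p_{2t-1}\,x_{t-2}}{2t-1}+(\text{a polynomial in }p_1,p_3,\dots,p_{2t-3}).
\end{equation}
(In these variables the $x_t$ are the Adler--Moser polynomials \cite{AM}, up to normalisation.) By induction, \eqref{E:AM} has two consequences. First, every element of $\Gamma$ is a Laurent polynomial in $x_1,x_2,\dots$. Second, the lexicographically greatest partition $\gamma$ such that $p_\gamma$ occurs in $x_t$ is
\[
\gamma^t=(2t-1,2t-5,2t-9,\dots).
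\]
Since $\min\{2a-1,2k\}=\min\{a,k\}+\min\{a-1,k\}$, we have $\ow_k(\gamma^t)=c_k(\Delta_t)$. Together with Lemma~\ref{L:core}, this shows that the two degrees agree on staircases:
\begin{equation}\label{E:agree}
\ow_k(x_t)=\ow_k(\gamma^t)=c_k(\Delta_t)=c_k(x_t).
\end{equation}

\begin{lemma}\label{L:two}
The functions $\ow_k$ and $c_k$ are additive on products, and $\ow_k(f)\leq c_k(f)$ for every non-zero homogeneous $f\in\Gamma$.
\end{lemma}

\begin{proof}
We use two total orders on the partitions of a given size. Both are preserved by taking the union with a fixed partition.

Order the power sums $p_\gamma$ by increasing $\ow_k(\gamma)$, breaking ties by putting the lexicographically greater partition first. The first term of a product is the product of the first terms, so $\ow_k$ is additive. By \eqref{E:agree}, the first term of $x_t$ is a multiple of $p_{\gamma^t}$.

Order the Schur functions $s_\mu$ by decreasing $c_k(\mu)$, breaking ties by putting the lexicographically smaller partition first. If $\mu\doms\eta$, then $s_\eta$ precedes $s_\mu$. So the first term of a product is labelled by the union of the labels of the first terms, and $c_k$ is additive.

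For a monomial $x^a=\prod_tx_t^{a_t}$ with all $a_t\geq0$, set $c(a)=\sum_ta_tc_k(\Delta_t)$. Its first power sum is labelled by the union of $a_t$ copies of $\gamma^t$ for each $t$, and its first Schur function is labelled by the union of $a_t$ copies of $\Delta_t$ for each $t$. Either label determines $a$, as we see by considering the largest parts in turn. So first terms cannot cancel in a linear combination of distinct monomials. Hence if $g=\sum_au_ax^a$ is non-zero and homogeneous, then
\[
\ow_k(g)=\min_{u_a\neq0}c(a)\leq\max_{u_a\neq0}c(a)=c_k(g).
\]
Given $f\in\Gamma$, there is a monomial $x^b$ such that $g=x^bf$ is a polynomial in the $x_t$. Subtracting $\ow_k(x^b)=c(b)=c_k(x^b)$ from both sides gives the result.
\end{proof}

\subsection{The Bruhat order}

We write $\leq$ for the Bruhat order on $\sym_n$, and $\ow_k(u)$ for the odd weight of the cycle type of a permutation $u$. The permutations in the next lemma are those used by Geck, Kim and Pfeiffer \cite{GKP} to represent twisted conjugacy classes. The lemma is related to the description of the order on elliptic classes in \cite{AHN}, but we also need to allow even cycles.

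\begin{lemma}\label{L:bruhat}
Suppose $\gamma$ is a partition of $n$ into odd parts. Then there is $u\in\sym_n$ of cycle type $\gamma$ such that $\ow_k(u')\leq\ow_k(\gamma)$ for all $u'\geq u$.
\end{lemma}

\begin{proof}
Cut the sequence $1,n,2,n-1,3,\dots$ into consecutive segments of lengths $\gamma_1,\gamma_2,\dots$, and let $u$ be the permutation having these segments as its cycles. Let $j$ be the number of parts of $\gamma$ greater than $2k$, and set $h=\gamma_1+\dots+\gamma_j$. The first $j$ cycles of $u$ involve exactly the elements of $A\cup B$, where
\[
A=\{1,\dots,\lceil h/2\rceil\},\qquad B=\{n-\lfloor h/2\rfloor+1,\dots,n\}.
\]
For $v\in\sym_n$, call an element of $A\cup B$ \emph{good} if it lies in $A$ and $v$ maps it into $B$, or it lies in $B$ and $v$ maps it into $A$. Call the other elements of $A\cup B$ \emph{bad}. The consecutive terms in each of the first $j$ segments lie alternately in $A$ and $B$. So $u$ has exactly $j$ bad elements, namely the last terms of these segments.

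Since $A$ is an initial interval and $B$ is a final interval, the rank criterion for the Bruhat order shows that $|v(A)\cap B|$ and $|v(B)\cap A|$ are weakly increasing functions of $v$. So if $u'\geq u$, then $u'$ has at most $j$ bad elements. A cycle of $u'$ which meets $A\cup B$ and contains no bad element alternates between $A$ and $B$, and so has even length. Thus at most $j$ odd cycles of $u'$ meet $A\cup B$. The other odd cycles have total length at most $n-h$, so
\[
\ow_k(u')\leq2kj+n-h=\ow_k(\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:key}}

The Weyl group of $G_n$ is $\sym_n$, and the Frobenius map acts on it by conjugation by the longest element $w_0$. The Deligne--Lusztig character $R_w$ attached to $w\in\sym_n$ is $p_\gamma$, where $\gamma$ is the cycle type of $ww_0$. The cohomology of the corresponding Deligne--Lusztig variety gives a virtual projective module. If $\varphi\in\Lambda_n$ is an irreducible Brauer character, then $\langle R_w,\varphi\rangle$ is the multiplicity of its projective cover in this virtual module. We use the following result of Dudas, which rests on \cite[\S8]{BR}. Here $l(w)$ is the Coxeter length of $w$.

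\begin{propn}[{\cite[Proposition~1.5]{D}}]\label{P:dudas}
Suppose $\varphi$ is an irreducible Brauer character in the principal block, and $\langle R_v,\varphi\rangle=0$ for all $v<w$. Then $(-1)^{l(w)}\langle R_w,\varphi\rangle\geq0$.
\end{propn}

\begin{lemma}\label{L:DL}
Suppose $\psi$ is a Brauer character in the principal block and $\varphi$ is a cuspidal irreducible constituent of $\psi$. Then $\ow_k(\varphi)\geq\ow_k(\psi)$.
\end{lemma}

\begin{proof}
Choose $\gamma$ such that $p_\gamma$ occurs in $\varphi$ and $\ow_k(\gamma)=\ow_k(\varphi)$. Since $\varphi\in\Gamma$, all the parts of $\gamma$ are odd. Take $u$ as in Lemma~\ref{L:bruhat} and set $w=uw_0$, so that $\langle R_w,\varphi\rangle\neq0$.

Now choose $v\leq w$ minimal such that $R_v$ has non-zero inner product with some irreducible constituent of $\psi$. By Proposition~\ref{P:dudas}, $(-1)^{l(v)}R_v$ has non-negative inner product with every irreducible constituent of $\psi$. Hence $\langle R_v,\psi\rangle\neq0$. Multiplication by $w_0$ reverses the Bruhat order, so $vw_0\geq u$, and Lemma~\ref{L:bruhat} gives
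\[
\ow_k(\psi)\leq\ow_k(vw_0)\leq\ow_k(\gamma)=\ow_k(\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Suppose $\varphi_\mu$ is a cuspidal constituent of $\bar\chi_{\bla}=\pm\prod_js_{\la^j}$. By Proposition~\ref{P:tri} we have $c_k(\varphi_\mu)=c_k(\mu)$. Applying Lemmas~\ref{L:two}, \ref{L:DL} and~\ref{L:core} in turn, we obtain
\[
c_k(\mu)=c_k(\varphi_\mu)\geq\ow_k(\varphi_\mu)\geq\ow_k(\bar\chi_{\bla})=\sum_j\ow_k(s_{\la^j})\geq c_k(\tau(\bla)).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{T:cusp} and~\ref{T:main}.

\end{document}
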